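\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cK}{{\cal K}}
\newcommand{\DK}{\Delta_{K\pi}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Sum rules connecting CP violation in\\[1ex]
$K^{\pm}\to(3\pi)^{\pm}$ and $K\to2\pi$ decays}\\[6ex]
{\bf Abstract}
\end{center}
At order $p^4$ the charge asymmetries of the slopes $g_\tau$ and $g_{\tau'}$
in $K^\pm\to\pi^\pm\pi^\pm\pi^\mp$ and $K^\pm\to\pi^0\pi^0\pi^\pm$ decays
depend on two unknown CP-odd octet couplings. We show that, in consequence,
no linear combination of the two asymmetries is fixed by the $K\to2\pi$
amplitudes. We then derive, in the isospin limit, two sum rules from which
both couplings are absent. They concern the asymmetry $\Delta\gamma$ of
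$2g_\tau+g_{\tau'}$. The first involves the $K_S\to3\pi^0$ amplitude and holds
to all orders in the chiral expansion. The second holds at order $p^4$ and
involves only the $K^\pm$ Dalitz plots. Both determine $\im A_0/\re A_0$, up
to a small electroweak-penguin term. From $\varepsilon'$ and the lattice value
of $\im A_2$ we estimate $\Delta\gamma=(5.1\pm1.5)\cdot10^{-5}$.

\vspace{5mm}
\noindent PACS: 11.30.Er, 12.39.Fe, 13.25.Es

\section{Introduction}

The parameter $\varepsilon'$ measures the difference between a QCD-penguin
(QCDP) and an electroweak-penguin (EWP) contribution \cite{FR}. To separate
the two one needs a second observable, and the decays
$K^\pm\to\pi^\pm\pi^\pm\pi^\mp$ ($\tau$) and $K^\pm\to\pi^0\pi^0\pi^\pm$
($\tau'$) are natural places to look. Their Dalitz distributions are expanded
about the centre as
\begin{equation}
|A(K(k)\to\pi(p_1)\pi(p_2)\pi(p_3))|^2\propto1+gY+hY^2+kX^2+\dots ,
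\end{equation}
where pion 3 is the odd one, $Y=z_3$, $X=z_1-z_2$ and
\begin{equation}
z_i=(s_i-s_0)/m_\pi^2,\quad s_i=(k-p_i)^2,\quad s_0=m_K^2/3+m_\pi^2 .
\end{equation}
For a quantity $O$ with values $O^\pm$ in $K^\pm$ decay we write
\begin{equation}
\delta O=\tfrac12(O^+-O^-),\qquad \Delta O=\frac{O^+-O^-}{O^++O^-}.
\end{equation}

F\"aldt and Shabalin \cite{FS} argued, at leading order in the momentum
expansion, that $\Delta g_{\tau'}$ contains nearly the same penguin
combination as $\varepsilon'$. They obtained
$\Delta g_{\tau'}=(1.8\pm0.3)\cdot10^{-6}$. Other estimates are found in
refs.~\cite{DIP,MP}. The most complete calculation known to us is the
next-to-leading-order one of G\'amiz, Prades and Scimemi \cite{GPS}. It depends
on the imaginary parts of two octet counterterms, which CP-conserving data
cannot supply and which had to be modelled. The recent amplitude analyses
\cite{DKN,BDKM} assume CP conservation.

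In this note we show how the unknown couplings can be eliminated. We use the
combinations
\begin{equation}
\beta=\tfrac14(g_{\tau'}-2g_\tau),\qquad
\gamma=\tfrac14(g_{\tau'}+2g_\tau),\qquad
\chi=k_\tau-\tfrac12k_{\tau'},
\label{comb}
\end{equation}
and the asymmetry $\Delta_0$ of $|A|^2$ at the centre of the plot. The
measured slopes $g_\tau=-0.2113$ and $g_{\tau'}=0.626$ \cite{PDG} give
\begin{equation}
\Delta\gamma=3.08\,\Delta g_{\tau'}-2.08\,\Delta g_\tau .
\label{Dgam}
\end{equation}
Our main results are the sum rules (\ref{SR1}) and (\ref{SR2}) for
$\Delta\gamma$. They replace the approximate leading-order relation of
ref.~\cite{FS}, which, as we shall see, is lost when rescattering is fully
taken into account.

Three older observations lie behind our argument. For pure $\Delta I=1/2$
transitions the two slope asymmetries are equal (see e.g.\ ref.~\cite{DIM}).
Current algebra connects CP violation in $K_S\to3\pi$ with that in
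$K_L\to2\pi$ at lowest order \cite{LW}. At order $p^4$, chiral symmetry ties
the quadratic terms of the CP-conserving amplitudes to the constant and linear
ones \cite{KDHMW}. We have not found the sum rules themselves in the
literature.

\section{The $K^\pm\to(3\pi)^\pm$ amplitudes}

We use the standard Hamiltonian $\sum_{i=1}^{10}C_iQ_i+{\rm h.c.}$
\cite{BGJJ}. Strong interactions are taken to conserve isospin, and we work to
first order in CP violation. The $\Delta I=3/2$ parts of $Q_1,Q_2,Q_9,Q_{10}$
are multiples of a single operator. We choose the phase of the $s$ quark so
that its total coefficient is real.

Any $K^+$ or $K^0$ amplitude can be written as $F^R+iF^I$, where $F^R$ is
built from $\re C_i$ and $F^I$ from $\im C_i$. The CP-conjugate amplitude is
$F^R-iF^I$. Both $F^R$ and $F^I$ carry strong phases. In our convention the
$\Delta I=3/2$ part of $F^I$ comes from the EWP operators $Q_{7,8}$ alone. For
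the $K\to2\pi$ amplitudes, with the strong phases removed, we define
\begin{equation}
\xi_0=\frac{\im A_0}{\re A_0},\qquad \xi_2=\frac{\im A_2}{\re A_2},\qquad
\omega=\frac{\re A_2}{\re A_0}=0.0445,
\end{equation}
with $\re A_2=1.479\cdot10^{-8}$ GeV.

The three pions have isospin 1 or 2, and \cite{Zemach}
\begin{equation}
A_{\tau'}=M_3+N_3,\qquad A_\tau=M_1+M_2+N_3,\qquad N_1+N_2+N_3=0 .
\label{iso}
\end{equation}
Here $M\equiv M_3$ ($I=1$) and $N\equiv N_3$ ($I=2$) are symmetric in
$z_1,z_2$, and the other functions follow by permuting the pions. With
$P=Y^2+X^2/3$ and $Q=Y^2-X^2/3$ we expand
\begin{align}
\re M^R&=a(1+bY+cP+dQ),\qquad \re N^R=a(b_2Y+d_2Q),\label{even}\\
\re M^I&=(\xi_0+\phi)\,\re M^R+a(\hat bY+\hat cP+\hat dQ),\label{oddM}\\
\re N^I&=(\xi_0+\phi)\,\re N^R+a(\hat b_2Y+\hat d_2Q).\label{oddN}
\end{align}
Thus $\phi$ is the weak phase of the central $3\pi$ amplitude relative to
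$A_0$. The $K^\pm$ asymmetries depend only on the hatted parameters. The
CP-even parameters are taken from experiment. We set $b=\beta$, $b_2=\gamma$
and take the others from the fit of ref.~\cite{DKN}:
\begin{equation}
\begin{array}{lll}
a=96.5\cdot10^{-8},\quad&b=0.262,&b_2=0.0508,\\
c=-0.00166,&d=-0.0114,\quad&d_2=-0.0007 .
\end{array}
\label{data}
\end{equation}

At tree level the $3\pi$ amplitudes are fixed by the $2\pi$ ones. Put
$\DK=m_K^2-m_\pi^2$, $u_0=A_0/(\sqrt3F_\pi)$ and $u_L+u_R=A_2/(\sqrt6F_\pi)$,
where $u_R$ is the part due to $Q_{7,8}$. In terms of the chiral couplings of
ref.~\cite{GPS}, and up to a common factor,
$$
u_0=\DK(G_8+\tfrac19G_{27})-\tfrac23E,\qquad u_L=\tfrac59\DK G_{27},\qquad
u_R=-\tfrac13E,
$$
with $E=F_\pi^2e^2G_E$. The amplitudes in eq.~(4.6) of that paper then read
\begin{align}
M^{\rm tree}={}&\frac{m_K^2}{3\DK}
 \Big[u_0+u_L-\Big(2+\frac{9\DK}{m_K^2}\Big)u_R\Big]\nonumber\\
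&+\frac{m_\pi^2}{\DK}
 \Big[u_0-\frac{5m_K^2-14m_\pi^2}{4\DK}u_L-\frac{17}{4}u_R\Big]Y,
\label{treeM}\\
N^{\rm tree}={}&\frac{9m_\pi^2}{4\DK}
 \Big[\frac{3m_K^2-2m_\pi^2}{\DK}u_L-u_R\Big]Y .
\label{treeN}
\end{align}
We neglect $\re u_R$ and use $m_K^2/m_\pi^2=12.61$, $F_\pi=92.2$ MeV and
\begin{equation}
\varrho=\frac{m_K^2\,u_L}{3\DK\,a}=0.0246 .
\end{equation}

The $I=2$ state requires $\Delta I=3/2$, so the QCDP does not contribute to
$N^I$ at any order. Taking the EWP from eq.~(\ref{treeN}), we have
\begin{equation}
\hat b_2=b_2(\zeta_N-\xi_0-\phi),\qquad \hat d_2=-d_2(\xi_0+\phi),
\label{hatN}
\end{equation}
where
\begin{equation}
\zeta_N=-\frac{27m_\pi^2\varrho}{4m_K^2b_2}\,\xi_2=-0.259\,\xi_2 .
\label{zetaN}
\end{equation}

For the $I=1$ amplitude we shall now show that, at order $p^4$,
\begin{equation}
\frac1a\re(M^I-\xi_0M^R)=U_a+U_bY+x\Big(1-\frac{P}{P_0}\Big)
+y\,b\Big(Y-\frac{Q}{Y_0}\Big).
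\label{master}
\end{equation}
Here $x$ and $y$ are free real constants, and
\begin{align}
U_a&=-\varrho\Big[\xi_0+\Big(2+\frac{9\DK}{m_K^2}\Big)\xi_2\Big]
=-0.0246\,\xi_0-0.253\,\xi_2,\label{Ua}\\
U_b&=\frac{3m_\pi^2\varrho}{m_K^2}
\Big[\frac{5m_K^2-14m_\pi^2}{4\DK}\xi_0-\frac{17}{4}\xi_2\Big]
=0.0062\,\xi_0-0.0248\,\xi_2,\\
P_0&=\frac{2(m_K^2+m_\pi^2-s_0)(s_0-2m_\pi^2)}{m_\pi^4}=53.9,\qquad
Y_0=\frac{2s_0}{m_\pi^2}=10.4 .
\end{align}
The terms omitted from eq.~(\ref{master}) are $\xi_0$ or $\xi_2$ times
\begin{equation}
O(m_K^4/\Lambda^4),\qquad O(m_\pi^2/\Lambda^2),\qquad
O(\omega\,m_K^2/\Lambda^2),
\label{errors}
\end{equation}
with $\Lambda\approx1$ GeV.

The octet amplitudes are linear in the set ${\cal G}$ of weak octet couplings
of orders $p^2$ and $p^4$. (The weak mass term can be absorbed in the latter
\cite{KMW}.) Choose the real number $\xi$ such that the couplings
$\im{\cal G}-\xi\,\re{\cal G}$ give a vanishing $K\to2\pi$ amplitude, and call
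the $3\pi$ amplitude they generate $\tilde M$. Then $M^I-\xi_0M^R-\tilde M$
consists of three pieces: the CP-even octet amplitude times $\xi-\xi_0$, the
27-plet amplitude times $-\xi_0$, and the EWP amplitude. The difference
$\xi-\xi_0$ arises only from the 27-plet and EWP terms in $A_0$. All three
pieces are therefore of order $\omega$ and may be taken at tree level.
Substituting
$$
(u_0,u_L,u_R)\to(0,-\xi_0u_L,\xi_2u_L)
$$
in eq.~(\ref{treeM}) gives $a(U_a+U_bY)$.

It remains to find $\tilde M$. Since its $2\pi$ amplitude vanishes, its
leading coupling $\im G_8-\xi\,\re G_8$ is suppressed by one chiral order.
Loops containing this coupling are of order $p^6$. At order $p^4$, $\tilde M$
is thus a sum of tree graphs, and hence a linear combination of $1,Y,P,Q$.

Next, the operator that generates $\tilde M$ is a singlet under right-handed
isospin. For $m_\pi=0$ the soft-pion theorem therefore expresses $\tilde M$ at
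$p_i=0$ through the $K\to2\pi$ amplitude of the same operator, which is zero.
The points $p_i=0$ have $s_i=m_K^2$, with the other two invariants equal to
zero. At all three $P$ has the same value, while $(Y,Q)$ at $p_{1}=0$ or
$p_2=0$ is $-\frac12$ times its value at $p_3=0$. This gives two independent
conditions on four coefficients. The products
\begin{equation}
\Phi_i=4(k\cdot p_i)(p_j\cdot p_l),\qquad \{i,j,l\}=\{1,2,3\},
\end{equation}
vanish at all three points, so $\tilde M$ is a combination of $\Phi_3$ and
$\Phi_1+\Phi_2$. For $m_\pi\neq0$ any further term of order $p^4$ has an
explicit factor $m_\pi^2$. On shell,
$\Phi_i=m_\pi^4(\frac12P_0+\frac12Y_0z_i-z_i^2)$, whence
$$
\sum_i\Phi_i=\tfrac32m_\pi^4(P_0-P),\qquad
\Phi_3-\tfrac13\sum_i\Phi_i=\tfrac12m_\pi^4(Y_0Y-Q).
$$
This establishes eq.~(\ref{master}). No loop had to be evaluated, because the
octet loops are contained in the measured amplitude $M^R$.

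Both $x$ and $y$ are unconstrained by $K\to2\pi$. Indeed, with
$L_\mu=iU^\dagger\partial_\mu U$ and $\lambda$ the $s\to d$ flavour matrix,
the octet operators
$$
{\rm tr}(\lambda L_\mu L^\mu)\,{\rm tr}(L_\nu L^\nu),\qquad
{\rm tr}(\lambda L_\mu L_\nu)\,{\rm tr}(L^\mu L^\nu)
$$
generate $\Phi_3$ and $\Phi_1+\Phi_2$, and they contain at least four meson
fields. The pair $x,y$ corresponds to the pair $\im\tilde K_2$,
$\im\tilde K_3$ of ref.~\cite{GPS}.

Comparison of eqs.~(\ref{oddM}) and (\ref{master}) gives
\begin{equation}
\phi=U_a+x,\quad \hat b=U_b+b(y-\phi),\quad
\hat c=-\frac{x}{P_0}-c\phi,\quad \hat d=-\frac{by}{Y_0}-d\phi .
\label{hatM}
\end{equation}

\section{Estimate of the CP-odd differences $(g^+-g^-)_{\tau'}$ and
$(g^+-g^-)_\tau$}

Let $\cA$ be the value of $M$ at the centre of the plot, and let $\cB$ and
$\cB_2$ be the $Y$ derivatives of $M$ and $N$ there. Let ${\cal C}$ be the
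coefficient of $X^2$ in $A_\tau-A_{\tau'}=M_1+M_2-M_3$. Equation (\ref{iso})
implies, exactly,
\begin{equation}
\beta=\re\frac{\cB}{\cA},\qquad \gamma=\re\frac{\cB_2}{\cA},\qquad
\chi=\re\frac{\cal C}{\cA}.
\label{ratios}
\end{equation}
It also shows that $\Delta_0$ is the same in the two modes.

Rescattering adds imaginary parts to the CP-even amplitudes:
\begin{equation}
(\cA,\cB,\cB_2,{\cal C})^R=a\,(1+i\theta,\;b+i\mu,\;b_2+i\nu,\;n+i\sigma),
\end{equation}
where $n=(c+2d)/3$. By unitarity, $\theta,\mu,\nu,\sigma$ are affine functions
of $b,c,d,b_2,d_2$. They are calculated in the Appendix. Apart from an overall
phase, the $K^\pm$ amplitudes follow from the replacements
$b\to b\pm i\hat b$, etc., which induce $\theta\to\theta\pm i\hat\theta$, etc.
Up to terms cubic in the strong phases, we get
\begin{align}
\Delta_0&=-2\hat\theta,&
\delta\beta&=\theta\hat b+b\hat\theta-\hat\mu,\nonumber\\
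\delta\gamma&=\theta\hat b_2+b_2\hat\theta-\hat\nu,&
\delta\chi&=\theta\hat n+n\hat\theta-\hat\sigma .
\label{lin}
\end{align}
The slope asymmetries are
\begin{equation}
\Delta g_{\tau'}=\frac{\delta\beta+\delta\gamma}{\beta+\gamma},\qquad
\Delta g_\tau=\frac{\delta\beta-\delta\gamma}{\beta-\gamma}.
\label{slopes}
\end{equation}

Consider first the leading order, where $x$, $y$ and the quadratic terms are
absent. Then
\begin{equation}
\Delta g_{\tau'}=\frac{(\delta_S-\delta_M)\hat b+(\delta_S-\delta_N)\hat b_2}
{b+b_2},
\label{LO}
\end{equation}
with $\delta_S=0.125$ and $\delta_M=-\delta_N=0.046$. The tree amplitudes give
$b=0.223$, $b_2=0.0504$ and $\varrho=0.0305$. Hence
$\hat b=0.0145\,\xi_0+0.0392\,\xi_2$ and
$\hat b_2=-0.0489\,\xi_0-0.0005\,\xi_2$, and
\begin{equation}
\Delta g^{\rm LO}_{\tau'}=-0.026\,(\xi_0-0.42\,\xi_2),\qquad
\Delta g^{\rm LO}_\tau=0.055\,(\xi_0+0.33\,\xi_2).
\label{LOnum}
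\end{equation}
These leading-order results are not new, and they serve as a check. With the
inputs of ref.~\cite{GPS}, our formulae reproduce the four coefficients of its
eq.~(5.2) to within 4\%.

If $\delta_M$ and $\delta_N$ are dropped, eq.~(\ref{LO}) becomes
$-0.016\,(\xi_0-1.12\,\xi_2)$. This is nearly proportional to
$\varepsilon'\propto\xi_2-\xi_0$, and is essentially the result of
ref.~\cite{FS}. There, the entire rescattering correction to the slope is
given the weak phase of the constant term. However, the part
$\delta_Mb+\delta_Nb_2$ of this correction is generated by the slope terms and
carries their weak phases. Once it is restored, the similarity to
$\varepsilon'$ disappears.

At order $p^4$ we use the data (\ref{data}) and the physical $\pi\pi$ phase
shifts. The Appendix and eq.~(\ref{lin}) then give
\begin{equation}
\begin{pmatrix}\Delta_0\\ \delta\beta\\ \delta\chi\end{pmatrix}=
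\begin{pmatrix}
0&-0.2070&0.1240\\
0.1212&-0.0297&-0.0043\\
-0.0198&-0.0153&0.0679
\end{pmatrix}
\begin{pmatrix}\hat b\\ \hat c\\ \hat d\end{pmatrix}
\label{matrix}
\end{equation}
and $\delta\gamma=0.240\,\hat b_2-0.011\,\hat d_2-\frac12b_2\Delta_0$.
Inserting eqs.~(\ref{hatN}) and (\ref{hatM}), we find
\begin{align}
\Delta g_{\tau'}&=-0.033\,\xi_0+0.016\,\xi_2-0.140\,x+0.102\,y,\label{gN}\\
\Delta g_\tau&=\phantom{-}0.064\,\xi_0+0.024\,\xi_2-0.090\,x+0.151\,y .
\label{gC}
\end{align}
The determinant of the coefficients of $x$ and $y$ is $-0.012$. It is non-zero
for a simple reason: $y$ changes $\delta\beta$ but hardly affects
$\delta\gamma$, whereas $x$ changes $\delta\gamma$. Consequently, {\it at
order $p^4$ no non-trivial linear combination of $\Delta g_\tau$ and
$\Delta g_{\tau'}$ is determined by the $K\to2\pi$ amplitudes.} A relation
free of unknown couplings must involve further observables.

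For numerical estimates we use \cite{BGJJ}
\begin{equation}
(1-\hat\Omega)\,\xi_0=\xi_2-\frac{\sqrt2\,|\varepsilon|}{\omega}\,
\re\frac{\varepsilon'}{\varepsilon},
\label{epsp}
\end{equation}
with $\re(\varepsilon'/\varepsilon)=(1.66\pm0.23)\cdot10^{-3}$ and
$|\varepsilon|=2.228\cdot10^{-3}$ \cite{PDG}. The isospin-breaking correction
is $\hat\Omega=0.17\pm0.09$ \cite{Omega}, and lattice QCD gives
$\im A_2=-(8.3\pm1.0)\cdot10^{-13}$ GeV \cite{RBC}. These inputs refer to the
standard phase convention, in which they yield $\xi_2=-0.56\cdot10^{-4}$ and
$\xi_0=-2.09\cdot10^{-4}$. To pass to our convention we subtract the phase
$0.09\cdot10^{-4}$ induced by $Q_{9,10}$, eq.~(37) of ref.~\cite{BGJJ}:
\begin{equation}
\xi_0=-(2.18\pm0.31)\cdot10^{-4},\qquad \xi_2=-(0.65\pm0.07)\cdot10^{-4}.
\label{xi}
\end{equation}

Higher orders supply 20\% of the measured $a$ and 32\% of the measured $ab$.
If we allow the corresponding corrections to the penguin amplitude to lie
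between zero and twice these amounts, then
\begin{equation}
|x|\le0.20\,|\xi_0|,\qquad |y|\le0.32\,|\xi_0| .
\label{range}
\end{equation}
This range is an assumption. It is used for error estimates only and does not
enter the sum rules. Adding the effects of $x$ and $y$ in quadrature, we get
\begin{equation}
\Delta g_{\tau'}=(0.6\pm0.9)\cdot10^{-5},\qquad
\Delta g_\tau=-(1.5\pm1.1)\cdot10^{-5}.
\label{single}
\end{equation}
Even the sign of $\Delta g_{\tau'}$ is left open by $\varepsilon'$.

\section{The CP-odd difference $\gamma^+-\gamma^-$}

We first set the momentum expansion aside and keep rescattering to all orders.
Define a strong phase $D$ and two complex ratios by
\begin{equation}
\frac{\cB_2^R}{\cA^R}=\gamma\,(1-i\tan D),\qquad
\zeta=\frac{\cA^I}{\cA^R},\qquad \zeta_N=\frac{\cB_2^I}{\cB_2^R}.
\end{equation}
The ratio $\zeta_N$ is a pure EWP quantity, whose lowest-order value is
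(\ref{zetaN}). For $K^\pm$ decay,
$$
(\cB_2/\cA)^\pm=\gamma\,(1-i\tan D)\,[1\pm i(\zeta_N-\zeta)],\qquad
|\cA^\pm|^2=|\cA^R|^2(1\mp2\,\im\zeta).
$$
By eq.~(\ref{ratios}) it follows that
\begin{equation}
\Delta\gamma=-\re\big[(\tan D+i)(\zeta-\zeta_N)\big],\qquad
\Delta_0=-2\,\im\zeta .
\label{exact}
\end{equation}
The $I=1$ slope $\cB$ has dropped out, and the QCDP enters through the single
ratio $\zeta$.

This ratio also occurs in neutral-kaon decay. Decompose
$\cA=\cA_{1/2}+\cA_{3/2}$ according to $\Delta I$. By the Wigner--Eckart
theorem, the central $K^0\to3\pi^0$ amplitude is proportional to
$\cA_n=\cA_{1/2}-2\cA_{3/2}$. Let $\eta$ be the ratio of the $K_S\to3\pi^0$
and $K_L\to3\pi^0$ amplitudes at the centre of the plot. In terms of the
mixing parameter $\bar\varepsilon$,
$$
\eta=\bar\varepsilon+i\cA_n^I/\cA_n^R,\qquad
\varepsilon=\bar\varepsilon+i\xi_0 .
$$
Since $\cA^I=\cA_n^I+3\cA_{3/2}^I$, we obtain
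\begin{equation}
\zeta=r\,[\xi_0-i(\eta-\varepsilon)]+\zeta_3,\qquad
r=\frac{\cA_n^R}{\cA^R},\qquad \zeta_3=\frac{3\cA_{3/2}^I}{\cA^R}.
\end{equation}
Insertion in eq.~(\ref{exact}) gives the first sum rule,
\begin{equation}
\boxed{\;\Delta\gamma=-\re\Big\{(\tan D+i)
\big[r\xi_0-ir(\eta-\varepsilon)+\zeta_3-\zeta_N\big]\Big\}.\;}
\label{SR1}
\end{equation}
It holds to all orders in the chiral expansion. The quantities $D$ and $r$
belong to the CP-conserving amplitudes, and $\zeta_3-\zeta_N$ comes from
$Q_{7,8}$ alone. Nothing was assumed about the $\Delta I=1/2$ operators. The
sum rule therefore remains valid in the presence of any new $\Delta I=1/2$
source of CP violation, such as the chromomagnetic operator of
ref.~\cite{DIM}.

To evaluate it we take $\tan D=\theta-\nu/b_2=0.240$ from the Appendix and
$r=0.884$ from ref.~\cite{DKN}. The phase of $r$ arises only from the terms in
$c$ and $d$ in eq.~(\ref{theta}) and is negligible. The lowest-order EWP
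operator vanishes when $U$ contains only neutral mesons, because $U$ then
commutes with the charge matrix. Thus it does not contribute to $\cA_n$, and
$3\cA^I_{3/2}$ equals its contribution to $\cA^I$, which is $\im E$. This
gives
$$
\zeta_3=-9\varrho\,\xi_2\,\DK/m_K^2=-0.204\,\xi_2,
$$
which cancels most of $\zeta_N$. The result is
\begin{equation}
\Delta\gamma+0.21\,\im(\eta-\varepsilon)+0.88\,\re(\eta-\varepsilon)
=-0.21\,\xi_0-0.013\,\xi_2 .
\label{SR1num}
\end{equation}
With the values (\ref{xi}) the right-hand side is $4.7\cdot10^{-5}$, of which
the last term supplies 2\%.

At order $p^4$ the neutral kaons can be dispensed with. From
eq.~(\ref{oddM}), $\zeta=\xi_0+\phi+i\hat\theta/(1+i\theta)$. To the accuracy
of eq.~(\ref{lin}), and with $\zeta_N$ at lowest order, eq.~(\ref{exact})
becomes
\begin{equation}
\Delta\gamma+\tfrac12\Delta_0=-\tan D\,(\xi_0+\phi-\zeta_N).
\label{Dg2}
\end{equation}
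The phase $\phi$ is not observable in $K^\pm$ decays. However, the coupling
$x$ that shifts it also shifts the weak phase of the quadratic term $P$.
Eliminating $x$ between the first and third relations in (\ref{hatM}) gives
$$
(1+cP_0)\,\phi=U_a-P_0\hat c .
$$
We thus arrive at the second sum rule,
\begin{equation}
\boxed{\;\Delta\gamma+\tfrac12\Delta_0-\frac{P_0\tan D}{1+cP_0}\,\hat c
=-\tan D\Big[\xi_0+\frac{U_a}{1+cP_0}-\zeta_N\Big].\;}
\label{SR2}
\end{equation}
Its corrections are those listed in (\ref{errors}), together with the
higher-order terms in $\zeta_N$. None of them is enhanced by $1/\omega$. This
is in contrast to eqs.~(\ref{LOnum}), where the leading terms are suppressed
by $\omega$ and the corrections from $x$ and $y$ are not.

The parameter $\hat c$ is measurable, since the matrix in eq.~(\ref{matrix})
is invertible:
\begin{equation}
\hat c=-5.89\,\Delta_0+1.78\,\delta\beta+10.9\,\delta\chi .
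\label{chat}
\end{equation}
Written in terms of $K^\pm$ asymmetries, the sum rule is
\begin{equation}
\Delta\gamma+84\,\Delta_0-25\,\delta\beta-155\,\delta\chi
=-0.234\,\xi_0+0.004\,\xi_2 .
\label{SR2num}
\end{equation}
The EWP terms in $U_a$ and $\zeta_N$ almost cancel, so the left-hand side
measures $\xi_0$. Combined with $\varepsilon'$, it would give $\xi_0$ and
$\xi_2$ separately, without a calculation of any QCDP matrix element.
Conversely, the values (\ref{xi}) predict it to be $5.1\cdot10^{-5}$.

The large coefficients in eq.~(\ref{SR2num}) reflect the distance from the
Dalitz plot to the soft-pion points, and they call for care. For example, an
entry $0.006$ in the upper left corner of the matrix (\ref{matrix}) would
change the coefficient of $\delta\beta$ by one sixth. Three-body rescattering
or the pion mass difference could produce an entry of this size. An analysis
of data should therefore use the form (\ref{SR2}) and extract $\hat c$ with
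amplitudes that include these effects, such as those of ref.~\cite{GKR}.

Finally, $\Delta\gamma$ is useful even if only the two linear slopes are
measured. Equations (\ref{hatM}), (\ref{matrix}) and (\ref{Dg2}) give
\begin{equation}
\Delta\gamma=-0.235\,\xi_0-0.001\,\xi_2-0.243\,x+0.002\,y .
\label{Dgxy}
\end{equation}
Only $x$ matters here. It multiplies the totally symmetric part of $\tilde M$,
which is proportional to a $K^0\to3\pi^0$ amplitude. Every two-body channel of
that amplitude contains a $\pi^0\pi^0$ pair, so it has no $\rho$ or $K^*$
poles, as is familiar from resonance models \cite{res}. These poles contribute
only to $y$.

With eqs.~(\ref{xi}) and (\ref{range}) we obtain
\begin{equation}
\Delta\gamma=(5.1\pm0.7\pm0.7\pm1.1)\cdot10^{-5}=(5.1\pm1.5)\cdot10^{-5}.
\label{final}
\end{equation}
The first error comes from $\xi_0$. The second is an assigned allowance. It
consists of 50\% on each of the two cancelling EWP terms, and of 12\% overall
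for $\tan D$, higher orders and isospin breaking. The third comes from $x$ and
is the one that the sum rules remove. The unknown couplings cause an
uncertainty of about 20\% in $\Delta\gamma$, against 70\% in $\Delta g_\tau$
and 150\% in $\Delta g_{\tau'}$. Table 1 compares our estimates with earlier
ones and with experiment.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$\Delta g_\tau$&$\Delta g_{\tau'}$&$\Delta\gamma$&Refs.\\ \hline\hline
$-0.23\pm0.06$&$0.13\pm0.04$&$0.9$&\cite{MP}\\ \hline
$-2.4\pm1.2$&$1.1\pm0.7$&$8.4\pm(3.3\mbox{ to }4.7)$&\cite{GPS}\\ \hline
$-2.9\pm0.6$&$0.18\pm0.03$&$6.6$&\cite{FS}\\ \hline\hline
$-1.5\pm1.1$&$0.6\pm0.9$&$5.1\pm1.5$&this work\\ \hline\hline
$-15\pm22$&$18\pm18$&$87\pm72$&NA48/2 \cite{NA48}\\ \hline
\end{tabular}
\caption{Slope asymmetries in units of $10^{-5}$. For other work,
$\Delta\gamma$ has been formed from eq.~(\ref{Dgam}). The two errors shown for
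ref.~\cite{GPS} correspond to quadratic and linear addition, and the
experimental errors are added in quadrature. The entry $\Delta g_\tau$ of
ref.~\cite{FS} is the reference value from its table. Our entries are
eqs.~(\ref{single}) and (\ref{final}).}
\end{table}

\section{Concluding remarks}

The asymmetry $\Delta g_{\tau'}$ cannot be inferred from $\varepsilon'$. At
leading order it contains a different penguin combination, and at order $p^4$
it depends on two additional couplings.

A connection between $K\to3\pi$ and $K\to2\pi$ does survive beyond leading
order, for the combination $2g_\tau+g_{\tau'}$. Equation (\ref{SR1}) expresses
it to all orders, and eq.~(\ref{SR2}) expresses it at order $p^4$ with charged
kaons only. Neither contains the octet counterterms that had to be modelled in
ref.~\cite{GPS}. The error of our estimate (\ref{final}) is two to three times
smaller than the one implied by that paper. This numerical gain owes much to
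the newer input (\ref{xi}), and, unlike the sum rules, it depends on the
assumed range (\ref{range}).

Some effects have been estimated and not calculated. The EWP matrix elements
for $K\to3\pi$ were taken at tree level. Connected three-pion rescattering was
left out of the numerical coefficients, as in ref.~\cite{GPS}. Isospin
breaking was included only in eq.~(\ref{epsp}). Its possible size in
$K\to3\pi$ can be judged from the fact that a 2\% shift of one slope changes
$\gamma$ by 4--6\%. The phase $D$ could be refined with the dispersive
amplitudes of ref.~\cite{BDKM}.

The NA48/2 error on $\Delta\gamma$ is fourteen times the predicted value, and
the additional observables in the sum rules are still harder to measure. The
first result likely to be tested is therefore eq.~(\ref{final}). A value of
$\Delta\gamma$ that is negative, or well above $10^{-4}$, would require either
$|x|>|\xi_0|$, which means a failure of the chiral expansion, or physics
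beyond the Standard Model.

\section{Appendix}

We calculate here the rescattering terms $\theta,\mu,\nu,\sigma$, in units
$m_\pi=1$. Write the three-pion $S$ matrix as $(1+i\cK)/(1-i\cK)$. Each of
$F^R$ and $F^I$ is a matrix element of a time-reversal-invariant operator and
obeys $F=SF^*$, that is,
\begin{equation}
\im F=\cK\,\re F .
\end{equation}
We keep the part of $\cK$ in which one pair scatters in an $S$ or $P$ wave. It
multiplies the partial wave of pair isospin $I$ by the tangent $t_I$ of the
phase shift.

At fixed $z_3=z$, $s=s_0+z$, the variable $X$ is proportional to the cosine of
the decay angle of the pair (12). Its angular average is
\begin{equation}
w(z)\equiv\tfrac13\langle X^2\rangle
=\tfrac19\Big(1-\frac4s\Big)\big[(m_K^2-1-s)^2-4s\big].
\end{equation}
The polynomial $P$ is totally symmetric, while the three permutations of $Y$,
and those of $Q$, add up to zero. All $S$-wave projections of
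eq.~(\ref{even}) can therefore be expressed through
\begin{equation}
\Sigma=1+c(z^2+w),\quad B=bz+d(z^2-w),\quad B_2=b_2z+d_2(z^2-w).
\end{equation}
With $H=\Sigma-B/2$, and omitting the factor $a$, they are
$$
\begin{array}{ll}
\pi^+\pi^+:\ 2H+B_2,&\pi^+\pi^-:\ 2\Sigma+\frac12(B-B_2),\\[1ex]
\pi^+\pi^0:\ H-\frac12B_2,\qquad&\pi^0\pi^0:\ \Sigma+B+B_2 .
\end{array}
$$
The entries on the left have $I=2$. In the basis $(\pi^+\pi^-,\pi^0\pi^0)$ the
$I=0$ and $I=2$ directions are $(1,1)$ and $(1,-2)$. The entries on the right
have the components $G=(5\Sigma+2B)/3$ and $H/3-B_2/2$ along them.

The $P$ wave of the pair (23) is the part of the amplitude that is odd under
$2\leftrightarrow3$. For $M$ it is $(z_3-z_2)(b/2-dz_1)$, and likewise for
$N$. Put $p=t_1(b/2-dz)$ and $p_2=t_1(b_2/2-d_2z)$. Summing over the three
pairs, we obtain
\begin{align}
\im M^R/a={}&\big[t_0G-\tfrac23t_2H\big](z_3)+[t_2H](z_1)+[t_2H](z_2)
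\nonumber\\
&+(z_3-z_2)\,p(z_1)+(z_3-z_1)\,p(z_2),\\
\im N^R/a={}&[t_2B_2](z_3)-\tfrac12[t_2B_2](z_1)-\tfrac12[t_2B_2](z_2)
\nonumber\\
&+(z_3-z_2)\,p_2(z_1)+(z_3-z_1)\,p_2(z_2).
\end{align}
We expand about the centre, with a prime denoting $d/dz$ and all functions
taken at $z=0$:
\begin{align}
\theta&=t_0G+\tfrac43t_2H,&
\mu&=\big(t_0G-\tfrac53t_2H\big)'+3p,\nonumber\\
\nu&=\tfrac32(t_2B_2)'+3p_2,&
\sigma&=\tfrac14\big(t_0G-\tfrac23t_2H\big)''-p' .
\label{coeffs}
\end{align}

The constant term in $\theta$, the coefficient of $b$ in $\mu$ and the
coefficient of $b_2$ in $\nu$ are, respectively,
\begin{equation}
\delta_S=\frac{5t_0+4t_2}{3},\qquad
\delta_M=\frac{4t_0+5t_2+9t_1}{6},\qquad
\delta_N=\frac32(t_2+t_1).
\end{equation}
With $v=\sqrt{1-4/s}$, the lowest-order phase shifts are
$$
(t_0,t_1,t_2)=\frac{v}{32\pi F_\pi^2}\Big(2s-1,\ \frac{s-4}{3},\ 2-s\Big).
$$
They give
\begin{equation}
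\delta_S=\frac{v(2s_0+1)}{32\pi F_\pi^2}=0.125,\qquad
\delta_M=-\delta_N=\frac{v(s_0-1)}{32\pi F_\pi^2}=0.046,
\end{equation}
in agreement with ref.~\cite{DIPP}.

Beyond lowest order we use the threshold parameters of ref.~\cite{CGL}. With
$q^2=s/4-1$,
\begin{align}
t_0&=v\,(0.220+0.276\,q^2),\qquad t_2=-v\,(0.0444+0.0803\,q^2),\nonumber\\
t_1&=v\,q^2(0.0379+0.00567\,q^2).
\end{align}
At $s_0=5.204$ the required values and derivatives are
$$
\begin{array}{c|rrrr}
&t_0&t_2&t_1&w\\ \hline
\mbox{value}&0.1458&-0.0330&0.0057&0.520\\
d/dz&0.0797&-0.0202&0.0068&-0.100\\
d^2/dz^2&-0.0116&0.0012&&-0.628
\end{array}
$$
and eqs.~(\ref{coeffs}) become
\begin{align}
\theta&=0.1990+0.1035\,c-0.0620\,d,\label{theta}\\
\mu&=0.1665+0.0783\,b+0.0568\,c-0.0119\,d,\\
\nu&=-0.0409\,b_2+0.0108\,d_2,\\
\sigma&=-0.0050+0.0198\,b+0.0809\,c+0.0656\,d .
\end{align}
The data (\ref{data}) give $\theta=0.1995$ and $\theta-\nu/b_2=0.240$. The
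quantities $\hat\theta,\hat\mu,\hat\nu,\hat\sigma$ are obtained by dropping
the constant terms and placing hats on the parameters. Inserted in
eq.~(\ref{lin}), they yield eq.~(\ref{matrix}).

\begin{thebibliography}{99}
\bibitem{FR} Flynn, J.M.~and Randall, L., Phys.Lett.~{\bf B224}, 221 (1989).
\bibitem{FS} F\"aldt, G.~and Shabalin, E., preprint TSL/ISV-2005-0289,
hep-ph/0503241. Our comments refer to this preprint; see also
Phys.Lett.~{\bf B635}, 295 (2006).
\bibitem{DIP} D'Ambrosio, G., Isidori, G.~and Paver, N.,
Phys.Lett.~{\bf B273}, 497 (1991); Isidori, G., Maiani, L.~and Pugliese, A.,
Nucl.Phys.~{\bf B381}, 522 (1992).
\bibitem{MP} Maiani, L.~and Paver, N., in {\it The Second DA$\Phi$NE Physics
Handbook} (INFN-LNF, 1995), p.~51.
\bibitem{GPS} G\'amiz, E., Prades, J.~and Scimemi, I., JHEP {\bf 0310}, 042
(2003), hep-ph/0309172; Prades, J., arXiv:0707.1789.
\bibitem{DKN} D'Ambrosio, G., Knecht, M.~and Neshatpour, S., arXiv:2209.02143.
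\bibitem{BDKM} Bernard, V., Descotes-Genon, S., Knecht, M.~and Moussallam, B.,
arXiv:2403.17570.
\bibitem{PDG} Workman, R.L.~{\it et al}.~(Particle Data Group),
Prog.Theor.Exp.Phys.~{\bf 2022}, 083C01 (2022).
\bibitem{DIM} D'Ambrosio, G., Isidori, G.~and Martinelli, G.,
Phys.Lett.~{\bf B480}, 164 (2000).
\bibitem{LW} Li, L.-F.~and Wolfenstein, L., Phys.Rev.~{\bf D21}, 178 (1980).
\bibitem{KDHMW} Kambor, J., Donoghue, J.F., Holstein, B.R., Missimer, J.~and
Wyler, D., Phys.Rev.Lett.~{\bf 68}, 1818 (1992).
\bibitem{BGJJ} Buras, A.J., Gorbahn, M., J\"ager, S.~and Jamin, M.,
JHEP {\bf 1511}, 202 (2015), arXiv:1507.06345.
\bibitem{Zemach} Zemach, C., Phys.Rev.~{\bf 133}, B1201 (1964).
\bibitem{KMW} Kambor, J., Missimer, J.~and Wyler, D., Nucl.Phys.~{\bf B346},
17 (1990); Phys.Lett.~{\bf B261}, 496 (1991).
\bibitem{Omega} Cirigliano, V., Gisbert, H., Pich, A.~and
Rodr\'{\i}guez-S\'anchez, A., JHEP {\bf 2002}, 032 (2020); we use the
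octet-scheme value as given by Aebischer, J., Bobeth, C.~and Buras, A.J.,
arXiv:2005.05978.
\bibitem{RBC} Abbott, R.~{\it et al}.~(RBC and UKQCD), Phys.Rev.~{\bf D102},
054509 (2020), arXiv:2004.09440.
\bibitem{GKR} Gasser, J., Kubis, B.~and Rusetsky, A., Nucl.Phys.~{\bf B850},
96 (2011).
\bibitem{res} Isidori, G.~and Pugliese, A., Nucl.Phys.~{\bf B385}, 437 (1992);
Ecker, G., Kambor, J.~and Wyler, D., Nucl.Phys.~{\bf B394}, 101 (1993).
\bibitem{NA48} Batley, J.R.~{\it et al}.~(NA48/2), Eur.Phys.J.~{\bf C52}, 875
(2007).
\bibitem{DIPP} D'Ambrosio, G., Isidori, G., Pugliese, A.~and Paver, N.,
Phys.Rev.~{\bf D50}, 5767 (1994); erratum {\bf D51}, 3975 (1995).
\bibitem{CGL} Colangelo, G., Gasser, J.~and Leutwyler, H.,
Nucl.Phys.~{\bf B603}, 125 (2001).
\end{thebibliography}
\end{document}
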